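# Mesh pattern reciprocity by random deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reciprocity Theorem of Brändén and Claesson expands any mesh pattern as a linear combination of classical patterns. We prove it by deleting points of a permutation at random and reading off the top coefficient of one expected value. The proof needs no inversion formula and no cancellation of signed terms.

## 1. The theorem

Identify a permutation $\tau$ of length $|\tau|=n\ge 0$ with its set of points $(i,\tau(i))$. A *copy* of a permutation $\sigma$ in $\tau$ is a subset of these points having the same relative order as $\sigma$. Write $\sigma(\tau)$ for the number of copies. Note that

$$
\tau(\tau)=1,\qquad \sigma(\tau)=0\quad\text{if } |\sigma|\ge|\tau| \text{ and } \sigma\ne\tau. \tag{1}
$$

In particular, any sum $\sum_\sigma\lambda(\sigma)\,\sigma$ over all permutations, with complex coefficients, is finite when evaluated at $\tau$.

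A *mesh pattern* is a pair $p=(\pi,R)$, where $\pi$ is a permutation of length $k$ and $R\subseteq\{0,\dots,k\}^2$. Given a copy $\omega$ of $\pi$ in $\tau$, each point $x\in\tau\setminus\omega$ lies in a *cell* $c_\omega(x)=(i,j)$. Here $i$ is the number of points of $\omega$ to the left of $x$, and $j$ is the number below $x$. Say that $x$ *blocks* $\omega$ if $c_\omega(x)\in R$.

An *occurrence* of $p$ is a copy of $\pi$ that no point blocks, and $p(\tau)$ is the number of occurrences in $\tau$. The *dual* pattern is $p^\star=(\pi,\{0,\dots,k\}^2\setminus R)$. Thus $p^\star(\tau)$ counts the copies of $\pi$ that are blocked by all $n-k$ other points.

These are the definitions of [1]. They involve only relative order, so they apply equally to any subset of $\tau$, regarded as a permutation.

**Reciprocity Theorem** (Brändén and Claesson [1, Theorem 1]). *For every mesh pattern $p=(\pi,R)$ there is a unique expansion*

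$$
p=\sum_\sigma\lambda(\sigma)\,\sigma, \tag{2}
$$

*and its coefficients are $\lambda(\tau)=(-1)^{|\tau|-|\pi|}\,p^\star(\tau)$.*

## 2. The proof

By (1), equation (2) is the recursion $\lambda(\tau)=p(\tau)-\sum_{|\sigma|<|\tau|}\lambda(\sigma)\sigma(\tau)$, so it has a unique solution.

Fix $\tau$ of length $n$, and keep each of its points independently with probability $t$. A copy of $\sigma$ survives with probability $t^{|\sigma|}$. A copy $\omega$ of $\pi$ becomes an occurrence of $p$ exactly when its $k$ points are kept and its blockers, say $b(\omega)$ of them, are deleted. Evaluating (2) on the kept points and taking expectations gives

$$
\sum_{\omega} t^{k}(1-t)^{b(\omega)}=\sum_\sigma \lambda(\sigma)\,\sigma(\tau)\,t^{|\sigma|}\qquad(0\le t\le 1).
$$

Compare the coefficients of $t^n$. On the right we get $\lambda(\tau)$, by (1). On the left, only the $p^\star(\tau)$ copies with $b(\omega)=n-k$ reach degree $n$, and each contributes $(-1)^{n-k}$. ∎

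**Example.** The number of descents is the mesh pattern $(21,\{1\}\times\{0,1,2\})$. An inversion in positions $i<j$ is blocked by the points in the positions between them, so it contributes $t^2(1-t)^{j-i-1}$. This has degree $n$ only if $i=1$ and $j=n$. Hence

$$
\operatorname{des}=\sum_{\sigma(1)>\sigma(|\sigma|)}(-1)^{|\sigma|}\,\sigma .
$$

## 3. Previous work and what is new

The simplest earlier proof of the full theorem that I know is the original one [1]. It proceeds as follows:

1. Exchange the roles of $p$ and $p^\star$ in the proposed formula.
2. Rewrite the result as a signed sum over nested pairs of occurrences.
3. Regroup the pairs by their inner member.
4. Identify each group with the family of all subsets of a set $X$.
5. Cancel the groups with $X\neq\emptyset$, using $\sum_{S\subseteq X}(-1)^{|S|}=0$, and identify the groups that remain.

Uniqueness is proved separately in [1], by invertibility in an incidence algebra. The recursion that opens Section 2 is the same triangularity observation.

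Later work treats special cases and analogues. The case in which $R$ contains every cell is the Inverse Theorem [1, Corollary 2]: the matrix $(\sigma(\tau))$ has inverse $((-1)^{|\tau|-|\sigma|}\sigma(\tau))$. This case has at least three further proofs.

- Vargas [6] uses an analogue of the Magnus transformation.
- Claesson [3] writes the matrix as an exponential. He obtains a formula for all its integer powers, which he credits to Brändén.
- Cavey, Dennin and Tenner [2, Section 2] use inclusion–exclusion.

Claesson [3] also proves a reciprocity theorem for words, by induction from a Pascal-type recurrence.

What is new here is the proof in Section 2. The original proof is already short, and the simplification lies in what has to be checked.

- **There are no nested pairs to count.** Each side of (2) is averaged on its own, one copy at a time. The only probabilities needed are $t^{|\sigma|}$ and $t^k(1-t)^b$.
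- **Nothing cancels.** Unwanted copies drop out because their degree is too small, and all the others contribute the same sign.
- **The formula is derived.** The original proof starts from the answer and verifies it. Here $\lambda$ is unknown until the last line. The dual pattern arises as the condition for full degree, and the sign as the leading coefficient of $(1-t)^{n-k}$.

The tools themselves are standard. Counting configurations whose defining points are sampled and whose conflicting points are not is the basic device of Clarkson and Shor [4]. The link between the degree of such a polynomial and an alternating sum over subsets is familiar for Boolean functions, and it underlies the argument of Rivest and Vuillemin [5]. That link relates the two proofs: writing our expectation as a sum over all $2^n$ outcomes before extracting $t^n$ would recover the signed sum of [1]. Linearity of expectation lets us avoid forming that sum.

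## 4. The same proof with weights

This section is not needed for the Reciprocity Theorem. It shows that the argument also gives an expansion that is proved separately in [1].

For $\pi$ of length $k$ and any function $w:\{0,\dots,k\}^2\to\mathbb C$, put

$$
\pi_w(\tau)=\sum_{\omega}\ \prod_{x\in\tau\setminus\omega}w(c_\omega(x)),
$$

where $\omega$ ranges over the copies of $\pi$ in $\tau$. Write $w-1$ for the function obtained by subtracting $1$ from every weight.

**Proposition.** $\displaystyle \pi_w=\sum_\sigma \pi_{w-1}(\sigma)\,\sigma$.

*Proof.* As before, there is a unique expansion $\pi_w=\sum_\sigma\lambda(\sigma)\sigma$. Keep each point of $\tau$ independently with probability $t$ and take expectations:

$$
\sum_\omega t^k\prod_{x\in\tau\setminus\omega}\bigl(1-t+t\,w(c_\omega(x))\bigr)=\sum_\sigma\lambda(\sigma)\,\sigma(\tau)\,t^{|\sigma|}.
$$

The coefficient of $t^{|\tau|}$ is $\pi_{w-1}(\tau)$ on the left and $\lambda(\tau)$ on the right. ∎

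The Reciprocity Theorem is the case where $w$ is $0$ on $R$ and $1$ elsewhere.

For another case, let $\operatorname{exc}_d(\tau)$ be the number of $i$ with $\tau(i)-i=d$. Let $\operatorname{SSF}(\sigma)$ be the set of values of those points of $\sigma$ that have no point to their southwest or northeast. The following formula is proved in [1, Proposition 4] using the Inverse Theorem, a sign-reversing involution and Vandermonde's convolution.

**Corollary.** *For every integer $d$,*

$$
\operatorname{exc}_d=\sum_\sigma\Bigl((-1)^{|\sigma|-d-1}\sum_{v\in \operatorname{SSF}(\sigma)}\binom{|\sigma|-1}{v-d-1}\Bigr)\sigma .
$$

*Proof.* Take $\pi=1$ and $z\ne0$. Give the southeast cell weight $z$, the northwest cell weight $z^{-1}$, and the other two cells weight $1$. The number of points southeast of $(i,\tau(i))$ minus the number northwest of it is $\tau(i)-i$. Hence $\pi_w=\sum_d z^d\operatorname{exc}_d$.

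The function $w-1$ vanishes on the southwest and northeast cells. So, for $|\sigma|=n$,

$$
\pi_{w-1}(\sigma)=\sum_{v\in\operatorname{SSF}(\sigma)}(z-1)^{v-1}(z^{-1}-1)^{n-v}
=\sum_{v\in\operatorname{SSF}(\sigma)}(-z)^{v-n}(z-1)^{n-1}.
$$

Apply the Proposition and take the coefficient of $z^d$. ∎
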